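\documentclass[10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{adjustbox}
\usepackage{braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{When Noisy HQNNs Forget: Sharp Contraction Rates and Order-Optimal Collapse Thresholds for All Qubit Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hybrid Quantum Neural Networks (HQNNs) react very differently to different kinds of noise. In four-qubit simulations they can tolerate strong phase noise, yet they stop learning under strong depolarizing noise or amplitude damping. This paper asks when such a collapse is unavoidable, for every width, encoding, and choice of trained parameters. We consider layered circuits of arbitrary $k$-qubit operations under an arbitrary single-qubit noise channel.

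We first prove that the sensitivity of the features to the input contracts at rate $k\theta$ per layer whenever $k\theta<1$, where $\theta$ is the norm of the channel's Bloch matrix. This rate is attained for every channel. For two-qubit gates it replaces the best known rate $3\theta$ by $2\theta$, and lowers the amplitude damping level at which collapse is guaranteed from $\gamma>8/9$ to $\gamma>3/4$. We then determine, within universal constants, the block size needed to escape collapse. For an explicit channel parameter $\mu$, all networks collapse if $k\mu<1/36$, and some do not if $k\mu\ge8$. For amplitude damping, the critical value of $1-\gamma$ lies between $1/(7k)$ and $1/k$, whereas earlier methods prove collapse only up to order $1/k^2$. For pooling trees with product encodings, it is exactly $1/k$.
\end{abstract}

\begin{IEEEkeywords}
Quantum Machine Learning, Hybrid Quantum Neural Networks, Noise Robustness, Amplitude Damping, Noise Thresholds, Quantum Wasserstein Distance
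\end{IEEEkeywords}

\section{Introduction}

Quantum Machine Learning (QML) uses quantum circuits as trainable models. On Noisy Intermediate-Scale Quantum (NISQ) devices, a common design is the Hybrid Quantum Neural Network (HQNN), in which a parameterized circuit extracts features and a classical head classifies them. The head can use only the information that survives the noise in the circuit.

Ahmed et al.~\cite{ahmed} trained two such models, the Quanvolutional Neural Network (QuanNN)~\cite{quann} and the Quantum Convolutional Neural Network (QCNN)~\cite{qcnn}, under five noise channels. Their QuanNN withstood phase flip and phase damping at all tested levels, and bit flip at probabilities near one. Both models largely stopped learning under strong depolarizing noise and strong amplitude damping. These findings concern four qubits and three layers. They leave open whether a wider circuit, a better ansatz, or longer training could prevent the collapse.

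This paper gives conditions under which none of these remedies works, together with constructions that show how tight the conditions are. All results are analytical.

\subsection{Motivational Analysis}

Amplitude damping with probability $\gamma$ illustrates the difficulty. It drives qubits toward a pure state, so a circuit can use it for cooling. Weak damping even permits exponentially long computation~\cite{fridge}. A statement about all circuits therefore needs a threshold.

Damping multiplies coherences by $\sqrt{1-\gamma}$, and $k$-qubit gates create up to $k^L$ paths through $L$ layers. If the contributions of these paths are added, collapse follows only when $1-\gamma$ is of order $1/k^2$. If their squares could be added, order $1/k$ would suffice. We show that each count is correct for a different quantity. The first governs the total sensitivity of the feature vector. The second governs whether the readout can distinguish two inputs.

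\subsection{Our Contributions}

\begin{itemize}
\item \textbf{Sharp Contraction Rate.} Let $\theta$ be the norm of the Bloch matrix of the noise. If $k\theta<1$, changing one encoded pixel moves the feature vector by at most $2(k\theta)^L$ in $\ell_1$ norm, and the network forgets its input. The value $2(k\theta)^L$ is attained for every channel (Theorem~\ref{thm:rate}). \textit{This improves the two-qubit gate factor $3$ of~\cite{guan} to the optimal value $2$, and the damping threshold from $8/9$ to $3/4$.}

\item \textbf{A Collapse Law for All Qubit Channels.} The smallest block size that avoids collapse lies between $1/(36\mu)$ and $\lceil 8/\mu\rceil$, with $\mu$ given by Equation~\eqref{eq:params} (Theorems~\ref{thm:collapse} and~\ref{thm:memory}). \textit{For amplitude damping, this is a quadratic improvement in $k$, and it is optimal within a factor of $7$.}

\item \textbf{Exact Threshold for Pooling Trees.} Tree-structured QCNNs with product encodings have damping threshold $1-1/k$ (Theorem~\ref{thm:tree}). \textit{For pairwise pooling, the transition is at $\gamma=1/2$.}

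\item \textbf{Consequences for Learning.} In the collapsed regime, a fixed gain over guessing requires exponentially many shots in the depth (Corollary~\ref{cor:acc}). \textit{This holds for every optimizer and every classical head.}
\end{itemize}

\textbf{Paper Organization:} Section~\ref{sec:background} reviews the models, the channels, and earlier work. Section~\ref{sec:framework} develops our two proof techniques. Section~\ref{sec:results} states and proves the theorems. Section~\ref{sec:conclusion} lists what remains open.

\section{Background}
\label{sec:background}

\subsection{HQNN Algorithms}

\subsubsection{QuanNN}
Each image patch is encoded by single-qubit rotations and sent through alternating rotation and entangling layers. Single-qubit expectation values form the feature map~\cite{quann}.

\subsubsection{QCNN}
Local gates alternate with pooling steps, which measure or discard qubits~\cite{qcnn}. A \emph{pooling tree} is the special case in which every operation takes at most $k$ qubits and passes on one, until a single qubit remains~\cite{grant}.

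\subsection{Quantum Noise \& Error Gates}

Write a qubit state as $(I+r\cdot\sigma)/2$, where $\sigma=(X,Y,Z)$. A qubit channel $\cN$ acts by $r\mapsto\Theta r+t$. With $\|\cdot\|$ denoting the operator norm, define
\begin{equation}
\theta=\|\Theta\|,\quad
\Gamma=\Theta^{T}(I-tt^{T})^{-1}\Theta,\quad
\mu=\|\Gamma\|.
\label{eq:params}
\end{equation}
Constant channels erase the input in one step, so we exclude them. Then $|t|<1$ and $\mu>0$. Table~\ref{tab:channels} lists the five channels of~\cite{ahmed}, in the parametrization used there. Throughout, $\eta=1-\gamma$.

\begin{table}[ht]
\centering
\caption{The five noise channels. The shift is $t=(0,0,\gamma)$ for amplitude damping and zero otherwise.}
\label{tab:channels}
\begin{adjustbox}{max width=\linewidth}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Channel} & $\Theta$ & $\theta$ & $\mu$\\ \hline
Bit flip & $\diag(1,1-2p,1-2p)$ & $1$ & $1$\\ \hline
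Phase flip & $\diag(1-2p,1-2p,1)$ & $1$ & $1$\\ \hline
Depolarizing & $(1-4p/3)I$ & $|1-4p/3|$ & $(1-4p/3)^2$\\ \hline
Phase damping & $\diag(\sqrt\eta,\sqrt\eta,1)$ & $1$ & $1$\\ \hline
Amplitude damping & $\diag(\sqrt\eta,\sqrt\eta,\eta)$ & $\sqrt\eta$ & $\eta$\\ \hline
\end{tabular}
\end{adjustbox}
\end{table}

The parameter $\mu$ is a quantum Fisher information. Let $\tau=\cN(I/2)$. For a unit vector $e$, put $y=(I-tt^T)^{-1}\Theta e$ and $A_e=y\cdot\sigma-(y\cdot t)I$. Multiplying out the Pauli matrices gives
\begin{equation}
\cN(e\cdot\sigma)=\tau A_e+A_e\tau,\qquad
\Tr(\tau A_e^2)=e^T\Gamma e .
\label{eq:sld}
\end{equation}

\subsection{Related Work}

Numerical studies following~\cite{ahmed} have examined error mitigation in HQNNs~\cite{njiki}, and the effect of damping on feature scale and shot cost~\cite{nguyen}. They concern specific small architectures.

For classical circuits with fan-in $k$ and symmetric bit flips, Evans and Schulman~\cite{es} proved loss of information when $k\theta^2<1$. Polyanskiy and Wu~\cite{pw} treat general classical channels. For quantum circuits with depolarizing noise, Razborov~\cite{razborov} proved forgetting when $k\theta<1$. Kempe et al.~\cite{kruw} obtained $\theta^2<2^{1/k}-1$ when the multi-qubit gates are mixtures of unitaries, and in that setting their constant is better than ours. Razborov's argument relies on the noise erasing a qubit with positive probability. Amplitude damping is an extreme channel and has no such decomposition.

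For non-unital noise, Mele et al.~\cite{mele} showed that random circuits forget their input. They also gave a worst-case bound at high noise, using the quantum Wasserstein distance $W_1$ of De Palma et al.~\cite{w1}. By the same approach, Shao et al.~\cite{shao} obtained $\gamma>45/49$ for one-dimensional circuits. The closest work, and the strongest we know, is by Guan and Qin~\cite[Cor.~6.5]{guan}. They prove that a noise layer contracts $W_1$ by exactly $\theta$ and deduce the rate $3\theta$ for two-qubit gates, hence $\gamma>8/9$. They do not claim that either constant is optimal. With the light-cone bound of~\cite{w1}, their argument gives $3k\theta/2$ for $k$-qubit gates. Table~\ref{tab:related} compares these conditions with ours.

\begin{table}[ht]
\centering
\caption{Sufficient conditions for worst-case forgetting.}
\label{tab:related}
\begin{adjustbox}{max width=\linewidth}
\begin{tabular}{|l|c|c|c|}
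\hline
\textbf{Reference} & \textbf{Any qubit channel} & \textbf{Damping, $k=2$} & \textbf{Damping, any $k$}\\ \hline
\cite{shao} & & $\gamma>45/49$ & \\ \hline
\cite{guan} with \cite{w1} & $3k\theta/2<1$ & $\gamma>8/9$ & $\eta<4/(9k^2)$\\ \hline
\textbf{Theorem~\ref{thm:rate}} & $k\theta<1$ & $\gamma>3/4$ & $\eta<1/k^2$\\ \hline
\textbf{Theorem~\ref{thm:collapse}} & $36k\mu<1$ & & $\eta\le1/(7k)$\\ \hline
\end{tabular}
\end{adjustbox}
\end{table}

Our proofs draw on several known ideas. The first is a quantum form of path coupling~\cite{bd}, and it shares with~\cite{guan} the decomposition of $\Theta$ into signed rotations. Its new step uses the noise as a cloning map. The second tracks the spread of an operator, as in Lieb--Robinson bounds~\cite{lr}. It uses the closeness of dilations of nearby channels~\cite{ksw}, and a variance decomposition in the spirit of~\cite{efron,fi}. Its new step carries the operator through a whole block of noise with a factor of order $\sqrt{k\mu}$.

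\section{Noise Robustness Analysis Framework}
\label{sec:framework}

\subsection{Specifications}

\subsubsection{Circuit Architecture \& Noise Injection}
Fix $k\ge2$. A network of width $n$ and depth $L\ge1$ is a channel
\begin{equation}
\Phi=\cN_L\circ\cG_L\circ\cdots\circ\cN_1\circ\cG_1 .
\end{equation}
Each gate layer $\cG_\ell$ partitions the qubits into \emph{blocks} of size at most $k$ and applies an arbitrary channel to each block. This covers trained unitaries, resets, pooling, and measurements with feed-forward inside a block. Connectivity is unrestricted. Each noise layer $\cN_\ell$ applies $\cN$ to every qubit. The data enter only through the input state, which may be entangled and may depend on any classical pre-processing.

\subsubsection{Performance Metrics}
For inputs $\rho,\rho'$ and a set $S$ of measured qubits, let
\begin{equation}
D_S=\tfrac12\big\|\Tr_{S^c}\Phi(\rho-\rho')\big\|_1 .
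\end{equation}
We say that $(\cN,k)$ \emph{collapses} if there are constants $c$ and $\lambda<1$ such that $D_S\le c|S|\lambda^L$ for all widths, networks, inputs, and sets $S$. Given single-qubit observables $O_j$ with $\|O_j\|\le1$, the \emph{feature vector} has entries $z_j(\rho)=\Tr[O_j\Phi(\rho)]$.

The adjoint $\Phi^\dagger$ of a channel is unital and completely positive (UCP). We repeatedly use that a UCP map, applied to any tensor factor, does not increase the operator norm. For an operator $H$, define
\begin{equation}
d_S(H)=\min_K\|H-I_S\otimes K\|,
\end{equation}
and write $d_i$ for $d_{\{i\}}$. UCP maps on factors outside $S$ do not increase $d_S$. The $W_1$ norm is dual to the Lipschitz constant $2\max_id_i(H)$~\cite{w1}.

\subsection{Path Coupling Through Cloning}

For $S\subseteq\{1,\dots,n\}$, add a copy $\bar j$ of each qubit $j\in S$. Let $H^S$ be the operator $H$ acting on these copies in place of the originals. Define
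\begin{equation}
\delta_S(H)=\tfrac12\|H-H^S\|,
\end{equation}
where both terms act as the identity on unused qubits. To pass from $\delta_S$ to $\delta_i$ for $i\in S$, one would like to feed each other qubit of $S$ into both of its slots. Sufficiently strong noise allows this.

\begin{lemma}\label{lem:clone}
If $\theta\le1/\sqrt3$, there is a channel $\mathcal C$ from one qubit to two whose marginals both equal $\cN$.
\end{lemma}
\begin{proof}
Chen et al.~\cite{chen} proved that a two-qubit state $J_{RB}$ extends to a state on $RBB'$ with $J_{RB'}=J_{RB}$ if and only if
\[
\Tr J_B^2\ge\Tr J_{RB}^2-4\sqrt{\det J_{RB}} .
\]
For the Choi state of $\cN$, we have $\Tr J_B^2=(1+|t|^2)/2$ and $\Tr J_{RB}^2=(1+|t|^2+\Tr\Theta^T\Theta)/4$. The criterion holds because $\Tr\Theta^T\Theta\le3\theta^2\le1$. The extension has marginal $I/2$ on $R$, so it is the Choi state of the required channel.
\end{proof}

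\begin{lemma}\label{lem:swap}
Let $H$ be Hermitian. Write $\cN_T^\dagger$ for the adjoint noise on the qubits of a set $T$.
\begin{itemize}
\item[(a)] $\delta_S(H)\le\sum_{j\in S}\delta_j(H)$.
\item[(b)] If $\cG=\cG_S\otimes\cG_{S^c}$ is a product of channels, then $\delta_S(\cG^\dagger H)\le\delta_S(H)$.
\item[(c)] $\delta_i(\cN_{\{i\}}^\dagger H)\le\theta\,\delta_i(H)$.
\item[(d)] If $\theta\le1/\sqrt3$ and $i\in S$, then $\delta_i(\cN^\dagger_{S\setminus\{i\}}H)\le\delta_S(H)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Move the qubits of $S$ to their copies one at a time. Each difference $H^T-H^{T\cup\{j\}}$ equals $H-H^{\{j\}}$ up to a relabeling of qubits.

(b) Apply $\cG_S^\dagger$ to both $S$ and its copy, and $\cG_{S^c}^\dagger$ to the rest. This UCP map sends $H-H^S$ to $\cG^\dagger H-(\cG^\dagger H)^S$.

(c) Expand $H=I\otimes H_0+\sum_a\sigma_a\otimes H_a$ at qubit $i$. For a real $3\times3$ matrix $R$, put
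\[
\Delta(R)=\sum_{a,b}R_{ab}\big(\sigma_b^{(i)}-\sigma_b^{(\bar i)}\big)\otimes H_a .
\]
Then $\|\Delta(I)\|=2\delta_i(H)$. Since $\cN^\dagger(\sigma_a)=t_aI+\sum_b\Theta_{ab}\sigma_b$, the shift cancels and $\|\Delta(\Theta)\|=2\delta_i(\cN_{\{i\}}^\dagger H)$.

For $R\in SO(3)$, the operator $\Delta(R)$ is obtained from $\Delta(I)$ by conjugating $i$ and $\bar i$ with the same unitary. Also, $\Delta(-R)=-\Delta(R)$. Hence $\|\Delta(R)\|=\|\Delta(I)\|$ for every orthogonal $R$. By the singular value decomposition, $\Theta/\theta$ is a convex combination of orthogonal matrices, and (c) follows.

(d) For each $j\in S\setminus\{i\}$, apply the map $\mathcal C^\dagger$ of Lemma~\ref{lem:clone} to the pair $(j,\bar j)$. It satisfies
\[
\mathcal C^\dagger(w\otimes I)=\mathcal C^\dagger(I\otimes w)=\cN^\dagger(w).
\]
The resulting UCP map therefore sends $H-H^S$ to $K-K^{\{i\}}$, where $K=\cN^\dagger_{S\setminus\{i\}}H$.
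\end{proof}

\subsection{Moving the Input Into the Environment}

The second technique keeps the environment of the noise. Let $v$ be a Stinespring isometry of $\cN$ with output qubit $B$ and environment $E_1E_2$, where $E_2$ is a qubit. For a unit vector $\ket\chi$ on $BE_1$, put
\[
v_0\ket\phi=\ket\chi_{BE_1}\otimes\ket\phi_{E_2}.
\]
The isometry $v_0$ hands the whole input to the environment. We call $\cN$ \emph{$\eps$-absorbing} if $v$ and $\chi$ can be chosen so that $C=v_0^\dagger v$ is positive semidefinite and $C\ge(1-\eps)I$. Note that $\|C\|\le1$.

\begin{lemma}\label{lem:absorb}
Every qubit channel is $3\mu$-absorbing. Amplitude damping is $(1-\sqrt\gamma)$-absorbing.
\end{lemma}
\begin{proof}
For amplitude damping, take $E_1$ trivial, $\ket\chi=\ket0$, $v\ket0=\ket{00}$, and $v\ket1=\sqrt\eta\ket{10}+\sqrt\gamma\ket{01}$. Then $C=\diag(1,\sqrt\gamma)$.

In general, let $J$ be the Choi state and $J_0=\frac I2\otimes\tau$. Put $K=\sum_a\sigma_a^T\otimes A_a$, where $a$ runs over the coordinate axes. Equation~\eqref{eq:sld} gives
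\[
J-J_0=\tfrac12(J_0K+KJ_0),\qquad \Tr(J_0K^2)=\Tr\Gamma .
\]
Let $F=\|\sqrt J\sqrt{J_0}\|_1$. There is a measurement $\{M_x\}$ whose outcome distributions $p$ on $J$ and $q$ on $J_0$ satisfy $\sum_x\sqrt{p_xq_x}=F$~\cite[Sec.~9.2.2]{nc}. By Cauchy--Schwarz,
\[
(p_x-q_x)^2\le|\Tr(M_xKJ_0)|^2\le q_x\Tr(M_xKJ_0K).
\]
Therefore
\begin{align*}
2(1-F)&=\sum_x(\sqrt{p_x}-\sqrt{q_x})^2\\
&\le\sum_x\frac{(p_x-q_x)^2}{q_x}\le\Tr\Gamma\le3\mu .
\end{align*}

Let $E_1$ be a qubit and let $\chi$ purify $\tau$. Applying $v_0$ to half of a Bell pair purifies $J_0$. By Uhlmann's theorem~\cite{nc}, some purification of $J$ on the same space has overlap $F$ with it. This purification arises from a Stinespring isometry $v$ of $\cN$, so $\frac12\Tr(v_0^\dagger v)=F$.

Take the polar decomposition $v_0^\dagger v=UC$, and follow $v$ by $U^\dagger$ on $E_2$. The channel is unchanged, and now $v_0^\dagger v=C\ge0$ with $\Tr C\ge2F$. Both eigenvalues of $C$ are at most one. Hence both are at least $2F-1\ge1-3\mu$.
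\end{proof}

\begin{lemma}\label{lem:block}
Let $\cN$ be $\eps$-absorbing. Let $B$ be a block of $m\le k$ qubits, and put $V=v^{\otimes m}$ and
\begin{equation}
\lambda=2k\eps+\sqrt{4k^2\eps^2+8k\eps}.
\label{eq:lambda}
\end{equation}
There is a UCP map $\Lambda$, from operators on the block's input to operators on its output and environment, such that
\begin{equation}
\Lambda(W)V=VW,\qquad d_B(\Lambda(W))\le\lambda\max_{i\in B}d_i(W)
\label{eq:block}
\end{equation}
for every Hermitian $W$ on the block and any additional system. Here $d_B$ refers to the output qubits only.
\end{lemma}
\begin{proof}
\emph{One qubit.} Let $\pi(w)$ be the operator $w$ with its input qubit replaced by $E_2$. Then $\pi(w)v_0=v_0w$. Define the UCP map $T(w)=v^\dagger\pi(w)v$.

Write $v=v_0C+R$. Then $v_0^\dagger R=0$ and $R^\dagger R=I-C^2\le2\eps I$. The cross terms in $T$ vanish, so
\[
T(w)=CwC+R^\dagger\pi(w)R .
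\]
Since $\|I-C\|\le\eps$, we get $\|T(w)-w\|\le4\eps\|w\|$.

Next, let $q=I-vv^\dagger$. Because $qv=0$,
\[
q\,\pi(w)v=q\big[\pi(w)(v-v_0)-(v-v_0)w\big].
\]
As $\|v-v_0\|^2=\|2I-2C\|\le2\eps$, this gives $\|q\pi(w)v\|^2\le8\eps\|w\|^2$.

Both estimates remain valid when $w$ also acts on other systems. Moreover, $T(w)-w$ and $q\pi(w)v$ vanish when $w$ is the identity on the input qubit. Finally, for Hermitian $w$,
\[
T(w^2)-T(w)^2=(q\pi(w)v)^\dagger(q\pi(w)v).
\]
Writing $T_i$ for $T$ on qubit $i$, we conclude that
\begin{align}
\|T_i(w)-w\|&\le4\eps\,d_i(w),\label{eq:drift}\\
\|T_i(w^2)-T_i(w)^2\|&\le8\eps\,d_i(w)^2.\label{eq:var}
\end{align}

\emph{The block.} Let $d=\max_{i\in B}d_i(W)$, $W_0=W$, and $W_j=T_j(W_{j-1})$. Then $d_j(W_{j-1})\le d$, since the earlier maps act on other qubits. By~\eqref{eq:drift},
\begin{equation}
\|W-W_m\|\le4k\eps d=:a .
\label{eq:a}
\end{equation}
Let $\widehat W=\pi^{\otimes m}(W)$, $P=VV^\dagger$, and $Q=I-P$. Then $V^\dagger\widehat WV=W_m$, and telescoping gives
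\begin{align*}
V^\dagger\widehat WQ\widehat WV&=T_m\cdots T_1(W^2)-W_m^2\\
&=\sum_{j=1}^mT_m\cdots T_{j+1}\big[T_j(W_{j-1}^2)-W_j^2\big].
\end{align*}
By~\eqref{eq:var},
\begin{equation}
\|Q\widehat WP\|\le\sqrt{8k\eps}\,d=:b .
\label{eq:b}
\end{equation}
This is the step in which the wires add in squares.

Now define $\Lambda(W)=VWV^\dagger+Q\widehat WQ$. This map is UCP and satisfies $\Lambda(W)V=VW$. Furthermore,
\[
\Lambda(W)-\widehat W=V(W-W_m)V^\dagger-P\widehat WQ-Q\widehat WP .
\]
By~\eqref{eq:a} and~\eqref{eq:b}, its norm is at most that of the matrix $\left(\begin{smallmatrix}a&b\\ b&0\end{smallmatrix}\right)$, which is $a/2+\sqrt{a^2/4+b^2}=\lambda d$. Since $\widehat W$ is the identity on the output qubits of $B$, this proves~\eqref{eq:block}.
\end{proof}

\section{Results and Discussions}
\label{sec:results}

\subsection{Sharp Contraction Rate of HQNN Features}

\begin{theorem}\label{thm:rate}
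Suppose that $\theta\le1/\sqrt3$. Then every network satisfies the following.
\begin{itemize}
\item[(a)] $D_S\le|S|\,\theta\,(k\theta)^{L-1}$ for all inputs and all $S$.
\item[(b)] If $\rho,\rho'$ are product states that differ on $m$ qubits, then $\|z(\rho)-z(\rho')\|_1\le2m(k\theta)^L$.
\item[(c)] $\|\Phi(\rho-\rho')\|_{W_1}\le2(k\theta)^L\|\rho-\rho'\|_{W_1}$ for all inputs.
\end{itemize}
In particular, $(\cN,k)$ collapses whenever $k\theta<1$.

Conversely, for every qubit channel and every $L$, some network attains equality in (b) with $m=1$, and multiplies a $W_1$ distance by at least $(k\theta)^L$.
\end{theorem}

\begin{proof}
Let $\cG$ be a gate layer, let $B$ be its block containing qubit $i$, and let $[n]$ be the set of all qubits. Noise maps on different qubits commute. Parts (c), (b), (d), (b), and (a) of Lemma~\ref{lem:swap}, in this order, give
\begin{align}
\delta_i(\cN_{[n]}^\dagger\cG^\dagger H)
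&\le\theta\,\delta_i(\cN^\dagger_{[n]\setminus\{i\}}\cG^\dagger H)\notag\\
&\le\theta\,\delta_i(\cN^\dagger_{B\setminus\{i\}}\cG^\dagger H)
\le\theta\,\delta_B(\cG^\dagger H)\notag\\
&\le\theta\,\delta_B(H)\le\theta\sum_{j\in B}\delta_j(H).
\label{eq:step}
\end{align}
Thus $\max_i\delta_i$ and $\sum_i\delta_i$ are each multiplied by at most $k\theta$. Write $\Phi^\dagger H=\cG_1^\dagger K$, where
\[
K=(\cN_1^\dagger\cG_2^\dagger)\cdots(\cN_{L-1}^\dagger\cG_L^\dagger)\,\cN_L^\dagger H .
\]
The last noise layer contributes a factor $\theta$, by Lemma~\ref{lem:swap}(b) and (c). Hence each of the two quantities for $K$ is at most $\theta(k\theta)^{L-1}$ times its value for $H$.

(a) Let $H$ act on $S$ with $\|H\|\le1$, so that $\sum_i\delta_i(H)\le|S|$. Place $\cG_1\rho$ on the qubits and $\cG_1\rho'$ on their copies. Then
\begin{align*}
\Tr[H\Phi(\rho-\rho')]&=\Tr\big[(\cG_1\rho\otimes\cG_1\rho')(K-K^{[n]})\big]\\
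&\le2\sum_i\delta_i(K).
\end{align*}
Maximizing over $H$ proves (a).

For every block $B$ of the first layer, Lemma~\ref{lem:swap}(a) and (b) also give
\begin{equation}
\delta_B(\Phi^\dagger H)\le\delta_B(K)\le(k\theta)^L\max_j\delta_j(H).
\label{eq:first}
\end{equation}

(b) By the triangle inequality, assume $m=1$. Choose signs so that $H=\sum_j\pm O_j$ satisfies $\Tr[H\Phi(\rho-\rho')]=\|z(\rho)-z(\rho')\|_1$. Then $\delta_j(H)\le1$. For some first-layer block $B$, the inputs are $\rho_B\otimes\omega$ and $\rho'_B\otimes\omega$. Evaluating $\Phi^\dagger H-(\Phi^\dagger H)^B$ on $\rho_B\otimes\rho'_B\otimes\omega$ bounds the difference by $2\delta_B(\Phi^\dagger H)$. Now use~\eqref{eq:first}.

(c) The triangle inequality gives $\delta_j\le d_j$. Taking the normalized partial trace over the copies gives $d_i\le d_B\le2\delta_B$ for $i\in B$. By~\eqref{eq:first}, $\Phi^\dagger$ multiplies the Lipschitz constant by at most $2(k\theta)^L$, and duality proves (c).

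If $k\theta<1$, then $\theta<1/2<1/\sqrt3$, so (a) gives collapse.

\emph{Equality.} Choose unit vectors with $\Theta e=\theta u$. Take $n=k^L$ and $O_j=u\cdot\sigma$. Initially one qubit is active, with Bloch vector $u$ in $\rho$ and $-u$ in $\rho'$. In each layer, group every active qubit with $k-1$ unused ones. The block measures $u\cdot\sigma$ on the active qubit and, on outcome $\pm1$, prepares $k$ active qubits with Bloch vector $\pm e$.

Each layer multiplies the difference in $\langle u\cdot\sigma\rangle$ on an active qubit by $\theta$. At the end, all $k^L$ features differ by $2\theta^L$. The inputs have $W_1$ distance one, and $\sum_jO_j$ has Lipschitz constant two. The outputs therefore have $W_1$ distance at least $(k\theta)^L$.
\end{proof}

\paragraph{Amplitude damping with two-qubit gates}
The rate is $2\sqrt{1-\gamma}$, so every network collapses for $\gamma>3/4$. Standard unitary gates already attain this rate. Start from $\ket\pm\ket{0\cdots0}$, and note that damping leaves the unused qubits in $\ket0$. In each block, apply a Hadamard gate to the unused qubit, followed by a CNOT from it to the active qubit. Both outputs inherit the active qubit's value of $\langle X\rangle$. For $\gamma<3/4$, the $W_1$ distance then grows exponentially. Consequently, no argument that contracts $W_1$ for all circuits can improve on $3/4$.

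\paragraph{Noise after both rotations and entanglers}
The upper bounds never use that the noise channels are identical. They hold when each location has its own channel with Bloch norm at most $\theta$. In~\cite{ahmed}, noise follows both the rotations and the entangling blocks. Between entangling blocks, a qubit then passes through noise, a rotation, and noise again, with total Bloch norm at most $\theta^2$. The last layer affects only the prefactor, so this placement collapses whenever $k\theta^2<1$. For amplitude damping, this means $\gamma>1/2$ with two-qubit entanglers and $\gamma>3/4$ with four-qubit entanglers.

\subsection{Collapse Thresholds for All Qubit Channels}

In the equality construction, the total sensitivity can grow while each feature becomes uninformative. The next theorem proves collapse even in a range where $W_1$ expands.

\begin{theorem}\label{thm:collapse}
If $\cN$ is $\eps$-absorbing, then every network satisfies $D_S\le2|S|\lambda^L$, with $\lambda$ as in~\eqref{eq:lambda}. Hence $(\cN,k)$ collapses if $12k\eps<1$. This holds for every qubit channel with $k\mu<1/36$, and for amplitude damping with $k(1-\gamma)\le1/7$.
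\end{theorem}

\begin{proof}
We purify the network and keep all environments. Let $\psi,\psi'$ be the global pure states for the two inputs. We maintain a Hermitian operator $W$, on the qubits and the environment, such that
\begin{equation}
W\ket\psi=\ket{\psi'},\qquad W\ket{\psi'}=\ket\psi .
\label{eq:exchange}
\end{equation}

Start after $\cG_1$. A flag in the environment makes the two purifications orthogonal. Then $W=\ket\psi\!\bra{\psi'}+\ket{\psi'}\!\bra\psi$ satisfies~\eqref{eq:exchange}, and $d_i(W)\le1$ for every circuit qubit $i$.

Consider a noise layer, and group its qubits by the blocks of the \emph{next} gate layer. For the last noise layer, use single-qubit blocks and identity gates. Replace $W$ by $W'=(\bigotimes_B\Lambda_B)(W)$, using the maps of Lemma~\ref{lem:block}. The identities $\Lambda_B(\cdot)V_B=V_B(\cdot)$ preserve~\eqref{eq:exchange}.

Fix a block $B$, and apply the maps of the other blocks first. They are UCP maps on other factors, so they do not increase $d_i$ for $i\in B$. Lemma~\ref{lem:block} then gives
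\[
d_B(W')\le\lambda\max_id_i(W).
\]

Next, implement each gate by a unitary on its block and a fresh ancilla, and let $U$ be the product of these unitaries. Put $W''=U(W'\otimes I)U^\dagger$, which again preserves~\eqref{eq:exchange}. An operator that is the identity on $B$ and its fresh ancilla remains so after conjugation by $U$. Thus, for $j\in B$,
\[
d_j(W'')\le d_B(W'')\le d_B(W').
\]

After all $L$ noise layers, $d_i(W)\le\lambda^L$ for every $i$. Let $\mathcal E_i(W)=\frac12I_i\otimes\Tr_iW$. This UCP map fixes operators that are the identity on $i$, so $\|W-\mathcal E_iW\|\le2d_i(W)$. Telescoping over $i\in S$ gives $d_S(W)\le2|S|\lambda^L$. For Hermitian $H$ on $S$ with $\|H\|\le1$, Equation~\eqref{eq:exchange} yields
\begin{align*}
\big|\!\bra{\psi'}H\ket{\psi'}-\bra\psi H\ket\psi\!\big|
&=\big|\!\bra{\psi'}[H,W]\ket\psi\!\big|\\
&\le2d_S(W).
\end{align*}
Hence $D_S\le d_S(W)\le2|S|\lambda^L$.

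By~\eqref{eq:lambda}, $\lambda<1$ exactly when $12k\eps<1$. The last claims follow from Lemma~\ref{lem:absorb}. For damping with $k\eta\le1/7$, we have $\sqrt\gamma\ge6/7$, so $12k\eps=12k\eta/(1+\sqrt\gamma)\le12/13$.
\end{proof}

The same parameter controls the converse, which uses classical restoring gates.

\begin{theorem}\label{thm:memory}
Suppose that $k\mu\ge8$, or that $\cN$ is amplitude damping with $k(1-\gamma)>1$. Then there are pooling trees of every depth, and pairs of product inputs, whose outputs have trace distance bounded below by a positive constant. In particular, $(\cN,k)$ does not collapse.
\end{theorem}

\begin{proof}
Choose a unit vector $e$ with $e^T\Gamma e=\mu$, and put $\rho_m=(I+m\,e\cdot\sigma)/2$. Let $\ket x$ be an eigenbasis of $A_e$, with eigenvalues $f(x)$, and let $q(x)=\bra x\tau\ket x>0$. By~\eqref{eq:sld}, measuring $\cN(\rho_m)$ in this basis gives the distribution $q(1+mf)$. Write $\mathbb E_m$ for its expectation. Then $|f|\le1$, $\mathbb E_0f=0$, and $\mathbb E_0f^2=\mu$.

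Set $s=4/5$ and $g=\sqrt{(1-sf)/(1+sf)}$. The two inputs consist of copies of $\rho_{1}$ and of $\rho_{-1}$, and each first-layer block forwards one qubit. Each later block measures its $k$ inputs, which are independent. It prepares $\rho_1$ if $\prod_ig(x_i)<1$, and $\rho_{-1}$ otherwise.

Suppose that the previous layer prepared $\rho_m$ with $m\ge s$. Since $\mathbb E_0[fg]=\mathbb E_0[f(g-1)]\le0$,
\[
\mathbb E_mg\le\mathbb E_sg=\mathbb E_0\sqrt{1-s^2f^2}\le1-s^2\mu/2 .
\]
By Markov's inequality, the block prepares $\rho_{-1}$ with probability at most $e^{-ks^2\mu/2}\le e^{-2.56}<1/10$. Its output is therefore $\rho_{m'}$ with $m'\ge s$. The same argument with $1/g$ preserves $m\le-s$. After the last noise layer, the trace distance is at least $s|\Theta e|>0$.

For amplitude damping, use the inputs $\ket{0\cdots0}$ and $\ket{1\cdots1}$, and let each block compute the OR of its bits. The first input always gives $0$. For the second, the probability of a $1$ after layer $\ell$ obeys $q_\ell=h(q_{\ell-1})$, where $q_0=1$ and $h(q)=\eta[1-(1-q)^k]$. The function $h$ is increasing, with $h(0)=0$ and $h'(0)=k\eta>1$. Hence $h(q_*)\ge q_*$ for some $q_*\in(0,1]$, and $q_\ell\ge q_*$ for all $\ell$.
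\end{proof}

Together, Theorems~\ref{thm:collapse} and~\ref{thm:memory} place the smallest non-collapsing block size $k_*$ of any qubit channel in the range
\begin{equation}
\frac1{36\mu}\le k_*\le\left\lceil\frac8\mu\right\rceil .
\end{equation}

\subsection{Exact Threshold for Pooling Trees}

In a tree with a product encoding, the inputs of each block are independent. The classical strategy of~\cite{es} then applies with the quantum Fisher information. Contraction coefficients of this kind are studied in~\cite{hr}, and we include the short calculation that we need.

\begin{theorem}\label{thm:tree}
Under amplitude damping, the outputs of a depth-$L$ pooling tree on any two product inputs have trace distance at most $\frac\pi2(k\eta)^{L/2}$. With Theorem~\ref{thm:memory}, the threshold for this class is exactly $\gamma=1-1/k$.
\end{theorem}

\begin{proof}
The quantum Fisher information~\cite{bc} of a smooth family of states is
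\[
\mathcal F=\sup_{H=H^\dagger}\big\{2\Tr(\dot\rho H)-\Var_\rho H\big\}.
\]
It is additive on product families and does not increase under channels. Adding a multiple of $I$ to $H$ does not change the expression in braces. For a qubit, we may thus take
\[
H=\begin{pmatrix}0&\bar h\\ h&c\end{pmatrix},\quad
G=\cN^\dagger H=\begin{pmatrix}0&\sqrt\eta\,\bar h\\ \sqrt\eta\,h&\eta c\end{pmatrix}.
\]
Direct multiplication shows that $\cN^\dagger(H^2)=G^2/\eta$. Therefore
\[
\Var_{\cN(\rho)}H=\eta^{-1}\Tr(\rho G^2)-(\Tr\rho G)^2\ge\eta^{-1}\Var_\rho G .
\]
Substituting this in the supremum shows that damping multiplies $\mathcal F$ by at most $\eta$.

By convexity, assume that both inputs are pure. Move each qubit from its first state to its second along a great circle in unit time, so that $\mathcal F\le\pi^2$ per qubit. Each layer multiplies the largest single-qubit value by at most $k\eta$. At the output, $|\Tr(\dot\rho H)|\le\sqrt{\mathcal F}\le\pi(k\eta)^{L/2}$ whenever $\|H\|\le1$. Integrating over the path proves the bound.
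\end{proof}

\subsection{Consequences for Classification}

\begin{corollary}\label{cor:acc}
Suppose that an HQNN runs its circuit $M$ times per image, counting all patches and shots, and that its head sees the image only through the measurement outcomes. Let $D$ be any applicable trace-distance bound from Theorems~\ref{thm:rate}, \ref{thm:collapse}, or~\ref{thm:tree}. Then the expected test accuracy is at most $p_{\max}+MD$, where $p_{\max}$ is the largest class probability.
\end{corollary}

\begin{proof}
Fix the trained model and a reference image. Replace the runs on a test image, one at a time, by runs on the reference image. This changes the distribution of the predicted label by at most $MD$ in total variation. The resulting prediction is independent of the true label, so it is correct with probability at most $p_{\max}$.
\end{proof}

For example, consider four balanced classes, four measured qubits, two-qubit gates, and $\gamma=0.84$, which lies outside the range covered by~\cite{guan}. Theorem~\ref{thm:rate} bounds the accuracy by $0.25+2M(0.8)^L$ at every width. Rescaling the features in the head does not avoid this bound, in agreement with the shot costs observed in~\cite{nguyen}.

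\subsection{Summary of Key Observations and Guidelines}

\begin{itemize}
\item Bit flip, phase flip, and phase damping have $\mu=1$ at every level. A bit stored along the preserved axis survives indefinitely. These channels never force collapse, although a particular ansatz may still fail.
\item Depolarizing noise and amplitude damping force collapse once $k\mu$ is small. In this regime, extra width and better training cannot restore a deep network's dependence on its input.
\item Avoiding collapse requires blocks of order $1/\mu$ qubits between consecutive noise layers. Under amplitude damping, this size is of order $1/(1-\gamma)$.
\end{itemize}

\section{Conclusion}
\label{sec:conclusion}

We established collapse thresholds for noisy HQNNs that hold for all widths and all parameter values. The optimal worst-case contraction rate is $k\theta$, and the critical block size of every qubit channel is of order $1/\mu$.

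Some questions remain open. For amplitude damping with two-qubit gates, $3/4$ is the exact threshold for feature sensitivity and $1/2$ is the exact collapse threshold for pooling trees. For unrestricted wiring, we locate the collapse threshold only within $[1/2,3/4]$. The constants $1/36$ and $8$ are not optimized. Finally, our bounds describe decay with depth. They do not predict the accuracy of a particular shallow model, and they do not cover data re-uploading.

\begin{thebibliography}{99}
\bibitem{ahmed} T. Ahmed, A. Marchisio, M. Kashif, and M. Shafique, ``Noisy HQNNs: A comprehensive analysis of noise robustness in hybrid quantum neural networks,'' in \emph{IJCNN}, 2025, arXiv:2505.03378.
\bibitem{quann} M. Henderson, S. Shakya, S. Pradhan, and T. Cook, ``Quanvolutional neural networks: Powering image recognition with quantum circuits,'' \emph{Quantum Mach. Intell.}, vol.~2, 2020.
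\bibitem{qcnn} I. Cong, S. Choi, and M. D. Lukin, ``Quantum convolutional neural networks,'' \emph{Nat. Phys.}, vol.~15, 2019.
\bibitem{fridge} M. Ben-Or, D. Gottesman, and A. Hassidim, ``Quantum refrigerator,'' arXiv:1301.1995, 2013.
\bibitem{guan} J. Guan and Y. Qin, ``Parallel composition of quantum differential privacy: The role of measurement restrictions,'' arXiv:2612.30440, 2026.
\bibitem{grant} E. Grant et al., ``Hierarchical quantum classifiers,'' \emph{npj Quantum Inf.}, vol.~4, 2018.
\bibitem{njiki} J. R. Mingue Njiki et al., ``Robustness evaluation of hybrid quantum neural networks under noise models via system-level error mitigation,'' arXiv:2604.17515, 2026.
\bibitem{nguyen} V.-Q.-M. Nguyen, T.-V. Truong, H.-L. Nguyen, and T.-K. Le, ``Zero- versus infinite-temperature damping in variational quantum circuits: Feature scale, sampling cost, and frame gauge,'' arXiv:2610.01466, 2026.
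\bibitem{es} W. S. Evans and L. J. Schulman, ``Signal propagation and noisy circuits,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.
\bibitem{pw} Y. Polyanskiy and Y. Wu, ``Strong data-processing inequalities for channels and Bayesian networks,'' in \emph{Convexity and Concentration}, Springer, 2017.
\bibitem{razborov} A. A. Razborov, ``An upper bound on the threshold quantum decoherence rate,'' \emph{Quantum Inf. Comput.}, vol.~4, 2004.
\bibitem{kruw} J. Kempe, O. Regev, F. Unger, and R. de Wolf, ``Upper bounds on the noise threshold for fault-tolerant quantum computing,'' arXiv:0802.1464, 2008.
\bibitem{mele} A. A. Mele et al., ``Noise-induced shallow circuits and absence of barren plateaus,'' arXiv:2403.13927, 2024.
\bibitem{w1} G. De Palma, M. Marvian, D. Trevisan, and S. Lloyd, ``The quantum Wasserstein distance of order 1,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021.
\bibitem{shao} Y. Shao, Z. Zhao, S. Cheng, and Z. Liu, ``Complexity of tensor network simulation for noisy quantum circuits,'' arXiv:2606.00474, 2026.
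\bibitem{bd} R. Bubley and M. Dyer, ``Path coupling: A technique for proving rapid mixing in Markov chains,'' in \emph{FOCS}, 1997.
\bibitem{lr} E. H. Lieb and D. W. Robinson, ``The finite group velocity of quantum spin systems,'' \emph{Commun. Math. Phys.}, vol.~28, 1972.
\bibitem{ksw} D. Kretschmann, D. Schlingemann, and R. F. Werner, ``The information-disturbance tradeoff and the continuity of Stinespring's representation,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{efron} B. Efron and C. Stein, ``The jackknife estimate of variance,'' \emph{Ann. Statist.}, vol.~9, 1981.
\bibitem{fi} A. Fujiwara and H. Imai, ``A fibre bundle over manifolds of quantum channels and its application to quantum statistics,'' \emph{J. Phys. A}, vol.~41, 2008.
\bibitem{chen} J. Chen, Z. Ji, D. Kribs, N. L\"utkenhaus, and B. Zeng, ``Symmetric extension of two-qubit states,'' \emph{Phys. Rev. A}, vol.~90, 032318, 2014.
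\bibitem{nc} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and Quantum Information}. Cambridge University Press, 2000.
\bibitem{hr} F. Hiai and M. B. Ruskai, ``Contraction coefficients for noisy quantum channels,'' arXiv:1508.03551, 2015.
\bibitem{bc} S. L. Braunstein and C. M. Caves, ``Statistical distance and the geometry of quantum states,'' \emph{Phys. Rev. Lett.}, vol.~72, 1994.
\end{thebibliography}

\end{document}
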